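# Lower tails of Solid-On-Solid level lines above a wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** At low temperature, the Solid-On-Solid (SOS) surface above a hard wall in an $L\times L$ box has about $\frac1{4\beta}\log L$ nested macroscopic level lines. The top one runs at distance $L^{1/3+o(1)}$ from the middle of each side. Caddeo, Kim and Lubetzky asked for the order of the probability that it touches the side at a given point, an event which requires all the lower lines to cooperate. We show that this probability is
$$\exp\Big(-(1+o(1))\frac{\log^3L}{72\beta^2}\Big).$$
More generally, we find the sharp exponent at every polynomial depth and for every level of order $\log L$. We also obtain the sharp small-ball exponent of the Brownian line ensemble with geometric area tilts. The proof uses the separation of scales between lines of different indices, in the form of nested intervals and on-scale events resembling those of Ganguly and Winstein. A sorting inequality allows us to apply it to a diverging number of interacting SOS contours.

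## 1 Introduction

Non-intersecting random curves resist compression. If $k$ Brownian motions are conditioned to avoid each other and a wall, the chance that all of them are within $\varepsilon$ of the wall at a given time is of order $\varepsilon^{2k^2+k}$. This follows from the determinantal formula for their transition kernel [Gra99]. This paper concerns a setting with no such formula, in which the number of curves to be compressed grows as $\varepsilon$ decreases.

### 1.1 Level lines and entropic repulsion

A low-temperature SOS surface constrained to be nonnegative rises to a logarithmic height [BEF86]. Caputo, Lubetzky, Martinelli, Sly and Toninelli [CLMST14, CLMST16] showed that it forms a plateau at height $H$ or $H-1$, where $H=\lfloor\frac1{4\beta}\log L\rfloor$, with one macroscopic level line at each height up to that of the plateau. They found the limit shapes of these lines, which have flat parts along the sides of the box, and proved cube-root fluctuations there.

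The line at level $j$ is pressed towards the side by an area tilt of order $e^{-4\beta j}$. This led Caputo, Ioffe and Wachtel [CIW19a, CIW19b] to an ensemble of Brownian lines with geometrically growing tilts. Caputo and Ganguly [CG25] found the upper tail of its top line and observed that the lower tail decays faster than any power. Ganguly and Winstein [GW26] proved exponential decay of correlations when the tilt ratio is large. A random walk version is studied in [HKS25], the Discrete Gaussian surface in [CL25], and the 1:2:3 scaling of SOS lines in the recent preprint [Pre26].

**The question of touching the boundary.** Caddeo, Kim and Lubetzky [CKL24] proved that the top SOS line is at distance at least of order $L^{1/3}$ from a given point of the side. In particular, the probability that it touches this point tends to zero. They asked for the order of this probability [CKL24, Question 1.8]. They pointed out that the answer may differ from that for a single area-tilted interface, which is expected to touch the side $O(1)$ times. To our knowledge, no rate was known.

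### 1.2 Setup

For a finite set $D$ of sites of the square lattice and an integer boundary condition $\xi$ on $D^c$, give each integer function $\phi$ equal to $\xi$ off $D$ the weight
$$\exp\Big(-\beta\sum|\phi_z-\phi_{z'}|\Big).$$
The sum is over nearest-neighbour pairs meeting $D$. Let $Z^\xi_D(A)$ be the total weight of an event $A$, let $Z_D^\xi$ be the total weight, and let $\hat\pi^\xi_D$ be the resulting probability measure. Set $\pi^\xi_D=\hat\pi^\xi_D(\,\cdot\mid\phi\ge0)$. Our object is $\pi=\pi^0_\Lambda$, where $\Lambda=\{1,\dots,L\}^2$.

Unless stated otherwise, adjacency, paths and connectedness allow nearest-neighbour steps and northeast–southwest diagonal steps. This makes the lattice triangular. The *$j$-level lines* are the boundary curves of $\{\phi\ge j\}$ in the dual hexagonal lattice, where edges dual to diagonals have length zero. This is the northeast splitting rule of [CKL24]. Diameters are measured in the supremum norm.

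Let $\rho_h(x_0)$ be the least distance from the bottom side of $[\frac12,L+\frac12]^2$ at which an $h$-level line of diameter at least $\sqrt L$ meets column $x_0$. For levels up to that of the plateau, with high probability there is exactly one such line, namely the macroscopic one. Some convention is needed because we study very rare events. Our proof allows any threshold between $\log^{17}L$ and $L^{2/3}$ in place of $\sqrt L$.

Call a sequence $L\to\infty$ *supercritical* if the fractional part of $\frac1{4\beta}\log L$ converges to a value above the critical threshold of [CLMST16]. This threshold tends to $0$ as $\beta\to\infty$. The top level is $H$ along supercritical sequences, and $H-1$ below the threshold.

Finally, for $\lambda>1$, the *$\lambda$-tilted line ensemble* $\mathbf X=(X^1>X^2>\cdots>0)$ is defined as follows [CIW19a, CIW19b]. Take $n$ ordered Brownian excursions on $[-T,T]$, weight them by $\exp(-2\sum_i\lambda^{i-1}\int X^i)$, and take the monotone limit as $n,T\to\infty$.

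### 1.3 Results

**Theorem 1.1 (Lower tail of SOS level lines).** *Fix $\beta$ large enough and $\theta\in[0,1)$. Let $L\to\infty$, and let $h\le H$, $x_0$ and $y_\star\ge0$ satisfy*
$$\liminf h/H>0,\qquad e^{-2\beta}\le x_0/L\le1-e^{-2\beta},\qquad \log(1+y_\star)=(\theta+o(1))\tfrac{4\beta h}3 .$$
*If $h=H$, assume also that the sequence is supercritical and that $x_0/L$ stays in a compact subset of the interior of the flat part of the top limit shape. Then*
$$\pi\big(\rho_h(x_0)\le y_\star\big)=\exp\Big(-\Big(\frac{8\beta}9(1-\theta)^3+o(1)\Big)h^3\Big).$$
*The upper bound does not need the extra assumption for $h=H$.*

For $h\in\{H-1,H\}$ and $y_\star=0$ this gives
$$\pi\big(\rho_h(x_0)=0\big)=\exp\Big(-(1+o(1))\frac{\log^3L}{72\beta^2}\Big).$$
This answers [CKL24, Question 1.8] to leading order in the exponent. We do not identify lower-order terms.

By a union bound, for each $\varepsilon>0$, with high probability the top line stays at distance at least $L^{1/3-\varepsilon}$ from the side over the whole range of $x_0$ above.

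**Theorem 1.2 (Lower tail of the area-tilted ensemble).** *For every $\lambda>1$, as $\varepsilon\downarrow0$,*
$$\mathbb P\big[X^1(0)\le\varepsilon\big]=\exp\Big(-(6+o(1))\frac{\log^3(1/\varepsilon)}{\log^2\lambda}\Big).$$

### 1.4 Proof ideas

#### 1.4.1 Nested intervals and the price of one ray

Our proof relies on separation of scales, as does the scheme of [GW26]. There, each line is attached to intervals of its own natural length, and the intervals of successive lines are nested. On such an interval the area tilt is of order one, so keeping the line high or low on its natural scale has probability bounded below uniformly in the index. Monotonicity then passes control from each scale to the next. Ganguly and Winstein let the intervals branch, and find a random ray along which all lines cooperate. Here the ray is prescribed by $x_0$, so there is no branching, and the task is to compute its price.

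The level-$j$ line has natural height $e^{4\beta j/3}$. To push level $h$ from height $e^{4\beta(j+1)/3}$ down to $e^{4\beta j/3}$, we must compress about $h-j$ lines. Their tilts are unimportant at this scale, and the lower lines are already out of the way. The cost should be $\exp(-2(h-j)^2\cdot\frac{4\beta}3)$. The product over $\theta h<j<h$ is the expression in Theorem 1.1.

For the upper bound we pin each line to the side at the ends of its own interval. For the lower bound we compress the lines in stages, using a lower line as a floor.

#### 1.4.2 Sorting, and removing the boundary

SOS lines interact with each other and with the boundary, and an attraction could destroy this picture. We adjoin independent flat surfaces and sort the boundary conditions, using the observation behind Sheffield's cluster swapping [She05]. This bounds the weight of the interacting lines by that of *independent* lines which are approximately ordered.

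That a single line is not pinned to a flat boundary is known [IST15, CKL24]. We need a pathwise version that remains useful on very rare events, and we prove it with an explicit superharmonic function. Rough boundaries are handled by Ginibre's inequality.

**Conventions.** Constants $c,C$ may depend on $\beta$ and other fixed parameters unless called absolute. Put
$$r=H^{16},\qquad w=\lceil3\log L\rceil .$$
A quantity is *negligible* if it is $O(e^{-cH^4})$. Losing a power of $L$ for each of $O(H)$ lines costs only $e^{O(H^2)}$.

We translate coordinates so that sites form $\mathbb Z\times(\mathbb Z+\frac12)$, column $x_0$ is $\{x=0\}$, and the bottom side is $\{y=0\}$. Midpoints of horizontal dual edges then lie in $\mathbb Z^2$.

## 2 Inputs from the literature

We collect known results, together with the short consequences that we need.

### 2.1 Monotonicity and the Peierls bound

The measures $\hat\pi^\xi_D$ and $\pi^\xi_D$ satisfy the FKG inequality and increase with $\xi$. This remains true under one-site constraints. Imposing a floor raises the surface, and $\pi^0_D$ increases with $D$. See [CLMST14].

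In all our uses, each nonempty set $D^c\cap\{\xi\ge j\}$ or $D^c\cap\{\xi<j\}$ is connected and unbounded. When both are nonempty there is one *open* $j$-level line. We denote by $\gamma_j$ its part adjacent to $D$, and say that sites on its high side are *above* it. All other level lines are closed loops. Let $\bar\phi$ be the height function with the same open lines and no closed loops.

Level lines form a non-crossing family of oriented curves which never traverse an edge in opposite directions. Deleting closed loops preserves this property. Hence, under $\hat\pi^\xi_D$ and conditionally on the open lines,
$$\mathbb P(\text{a given multiset of closed loops }\omega_1,\dots,\omega_m\text{ is present})\le e^{-\beta\sum|\omega_i|}.\tag{2.1}$$
The sum of the right side over multisets of $d$ loops with a given orientation around a given site is at most
$$e^{-4\beta d}\prod_{|\omega|>4}\big(1-e^{-\beta(|\omega|-4)}\big)^{-1}\le2e^{-4\beta d},\tag{2.2}$$
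where the product is over loops around that site. In particular, $|\phi_z-\bar\phi_z|\ge d$ has conditional probability at most $4e^{-4\beta d}$.

### 2.2 Cluster expansion

Let $U_\pm\subset V$ consist of sites adjacent to $V^c$. For large $\beta$,
$$\log Z^0_V\big(\phi\ge0\text{ on }U_+,\ \phi\le0\text{ on }U_-\big)=\sum_{\mathsf C\subset V\text{ connected}}\varphi(\mathsf C,U_+\cap\mathsf C,U_-\cap\mathsf C).\tag{2.3}$$
Here $\varphi$ is translation invariant and $|\varphi|\le e^{-(\beta-\beta_0)d(\mathsf C)}$, with $\beta_0$ absolute. The quantity $d(\mathsf C)\ge\max\{4,\operatorname{diam}\mathsf C\}$ is the size of the smallest connected set of bonds containing the boundary bonds of $\mathsf C$. The number of sets through a given site with $d(\mathsf C)=m$ is at most exponential in $m$. See [BW82], [CLMST14, Appendix A] and [CKL24, Section 2.1].

For an oriented line $\gamma$, let $\Delta^\pm$ be the sites adjacent to it on its high and low sides. Define
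$$\Phi(\mathsf C;\gamma)=\varphi(\mathsf C,\Delta^+\cap\mathsf C,\Delta^-\cap\mathsf C)-\varphi(\mathsf C,\varnothing,\varnothing),$$
where the first term is omitted if $\mathsf C$ meets both $\Delta^+$ and $\Delta^-$. The *free weight* of $\gamma$ is
$$q(\gamma)=\exp\Big(-\beta|\gamma|+\sum_{\mathsf C}\Phi(\mathsf C;\gamma)\Big).$$

**Lemma 2.1 (Separated lines).** *If the open lines $\gamma_j$ are at mutual distance at least $3$, then*
$$\Big|\log\frac{Z^\xi_D(\text{the open lines are }(\gamma_j))}{Z_D^0}-\sum_j\log q(\gamma_j)\Big|\le\epsilon_\beta\sum_j\sum_{e\in\gamma_j}e^{-\operatorname{dist}(e,\,D^c\cup\bigcup_{i\ne j}\gamma_i)},$$
*where $\epsilon_\beta=Ce^{-4\beta}$ with $C$ absolute.*

*Proof.* The numerator is $e^{-\beta\sum|\gamma_j|}$ times one partition function of the form (2.3) for each region between the lines. Expand these and $Z^0_D$. A set $\mathsf C$ contributes equally to both logarithms unless it is within distance $2$ of one line and also of $D^c$ or a second line. In that case the discrepancy is at most $4e^{-(\beta-\beta_0)d(\mathsf C)}$ for each nearby line. Sum over the sets near each edge. ∎

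### 2.3 A priori control on the level lines

We use the following from [CLMST16, Theorems 1–3 and Corollary 1.4]. Fix $t\in[0,1)$, $\varepsilon>0$, a supercritical sequence, and a compact interval inside the flat part. With probability tending to one, the macroscopic line at level $H-\lfloor tH\rfloor$ is unique. It encloses all sites over that interval with heights between $L^{(1-t)/3+\varepsilon}$ and $L/2$.

**Lemma 2.2.** *In the setting of Theorem 1.1, fix $\varepsilon>0$ and let*
$$Q_j=[-L^{3/4},L^{3/4}]\times[e^{4\beta j/3}L^\varepsilon,L^{3/4}].$$
*With $\pi$-probability tending to one, for every $j\le h$, the set $Q_j\cap\{\phi<j\}$ contains no path of diameter $w$. Also, $\pi(\phi_z\ge h)\ge\frac12$ for all $z\in Q_h$.*

*Proof.* If $h\le H-1$, use monotonicity to replace $\Lambda$ by a square of side $\lceil e^{4\beta(H-1/2)}\rceil$, resting on the bottom side and centred on column $x_0$. These side lengths are comparable to $L$ and form a supercritical sequence with top level $H-1$.

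In either case, apply the quoted result to a fine finite grid of values of $t$. Given the outermost enclosing line at level $j$, the surface inside it dominates the model without a floor and with boundary condition $j$. Both claims follow from (2.1) and (2.2). A level outside the grid is covered by the next higher level in it. ∎

### 2.4 Ordered Brownian motions above a wall

Let $V(x)=\prod_ix_i\prod_{i<j}(x_j^2-x_i^2)$, which has degree $k^2$. Standard Brownian motion killed on leaving $\{0<x_1<\dots<x_k\}$ has time-one transition density
$$\frac{(2/\pi)^{k/2}}{\prod_{j\le k}(2j-1)!}\,V(x)V(x')\,e^{-(|x|^2+|x'|^2)/2}\,\Theta(x,x'),\qquad1\le\Theta\le e^{|x||x'|}.\tag{2.4}$$
This is the reflection formula [Gra99] combined with Harish-Chandra's formula [HC57]. The latter writes $\Theta$ as the average of $e^{\langle x,\mathrm{Ad}_gx'\rangle}$ over $SO(2k+1)$, and the two bounds follow from Jensen and Cauchy–Schwarz.

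Since $V(x)\le|x|^{k^2}$, integration and scaling show that the probability of surviving until time $t$ is at most
$$\big(Ck^C|x|/\sqrt t\big)^{k^2}.\tag{2.5}$$

In the next two lemmas, the $B_j$ are independent Brownian motions with a fixed common variance.

**Lemma 2.3 (Nested survival).** *Fix $\varrho>1$. Start $B_1,\dots,B_n$ in $[-u,u]$, and put $\kappa(x)=n^{100}u(1+x/u^2)^{1/4}$. Consider the event that, for every $j$ and every $0\le x\le u^2\varrho^{2j}$,*
$$B_j(x)\ge-\kappa(x)\quad\text{and, if }j<n,\quad B_{j+1}(x)\ge B_j(x)-\kappa(x).$$
*Its probability is at most $\exp(-(\frac13-o(1))n^3\log\varrho)$ as $n\to\infty$.*

*Proof.* By scaling take $u=1$. Let $m=\lceil\sqrt n\rceil$ and $s_i=\varrho^{2im}$ for $1\le i\le n/m$. Except with probability $e^{-cn^4}$, we have $|B_j(s_i)|\le n^2\sqrt{s_i}$ for all $i,j$.

On $[s_i,s_{i+1}]$ we have $\kappa\le2n^{100}\sqrt{s_i}$, and the constraints apply to the top $k_i=n-(i+1)m$ motions. Raise these by successive multiples of $3n^{100}\sqrt{s_i}$. They become positive and strictly ordered. By (2.5), this interval contributes a factor at most $(n^C\varrho^{-m})^{k_i^2}$. The Markov property and $m\sum_{k_i>0}k_i^2\sim n^3/3$ finish the proof. ∎

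**Lemma 2.4 (One compression).** *Let $k\le n$, $n\ge2$, $y\ge100y'$, $T=y^2/n$ and $T'=y'^2/n$. Start $B_j$, $j\le k$, within $y'/(100k)$ of $y'(k+j)/(4k)$. With probability at least $(y'/y)^{k^2}e^{-Cn^2\log n}$:*

1. *$B_k\le0.6y'$ on $[0,2T']$;*
2. *$B_1\ge y'/5$ and $B_{j+1}-B_j\ge y'/(10k)$ on $[0,T/2]$;*
3. *$|B_j(T/2)-y(k+j)/k|\le y/(100k)$ for all $j$.*

*Proof.* Keep each motion within $y'/(100k)$ of its starting point until time $2T'$. This has probability at least $e^{-Cn^2}$. On $[2T',T/2]$, apply (2.4) to $B_j-y'/5-jy'/(10k)$.

The initial gaps, including the gap to zero, are at least $y'/(10k)$. The gaps at the targets in (3) are at least $y/(2k)$. If all gaps are at least $g$, then $V\ge g^{k^2}$. After Brownian scaling, the Gaussian factor is at least $e^{-Cky^2/T}\ge e^{-Cn^2}$. Integrating over the targets gives the bound. ∎

## 3 A single level line

### 3.1 A random walk representation

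The following is the usual Ornstein–Zernike construction [CIV03, IST15]. We give it in full because the dependence on $\beta$ matters in Section 3.2.

Let $\bar\varphi(\mathsf C)=2e^{-(\beta-\beta_0)d(\mathsf C)}$, and let $m(\mathsf C,\gamma)$ count the unit edges of $\gamma$ within distance $1$ of $\mathsf C$. Set
$$\Phi'=\Phi+m\bar\varphi\in[0,2m\bar\varphi],\qquad\beta'=\beta+\sum_{\mathsf C:\operatorname{dist}(\mathsf C,e)\le1}\bar\varphi(\mathsf C).$$
By symmetry, $\beta'$ does not depend on the unit edge $e$. Expanding the exponential gives
$$q(\gamma)=\sum_{\mathcal C}e^{-\beta'|\gamma|}\prod_{\mathsf C\in\mathcal C}\big(e^{\Phi'(\mathsf C;\gamma)}-1\big),$$
where $\mathcal C$ ranges over finite collections of connected sets. This is a sum of nonnegative weights of *decorated lines* $(\gamma,\mathcal C)$.

A *cut* is a point of $\gamma\cap\mathbb Z^2$ whose vertical line meets $\gamma$ nowhere else and is at distance more than $2$ from every set in $\mathcal C$. The cuts divide a decorated line into *pieces* and two *end pieces*, and the weight factorizes over them. A line without cuts counts as one end piece. For a piece $\Gamma$, write $q(\Gamma)$ for its weight, $|\Gamma|$ for its length and $(X,Y)$ for its displacement. The three *basic* pieces are undecorated and have displacements $(1,0)$ and $(1,\pm1)$.

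**Proposition 3.1.** *There are $\tau,\vartheta$ such that $\mathbf P(\Gamma)=e^{\tau X+\vartheta Y}q(\Gamma)$ is a probability measure on pieces, and*
$$\mathbf EY=0,\quad\mathbf P(Y=\pm1)\ge ce^{-\beta},\quad\mathbf Ee^{8|\Gamma|}\le C,\quad\mathbf E\big[e^{8|\Gamma|};|Y|\ge2\big]\le Ce^{-2\beta}.$$
*The sum of $e^{\tau X+\vartheta Y+8|\Gamma|}q(\Gamma)$ over end pieces is at most $C$. These constants are absolute.*

*Proof.* Let $\ell=|\Gamma|-X$. Each integer vertical line strictly between the ends of a piece is crossed at least three times or is within distance $2$ of a decoration. Hence $|\Gamma|\le1+2\ell+3\sum_{\mathsf C\in\mathcal C}d(\mathsf C)$, and
$$e^{\beta'X+10|\Gamma|}q(\Gamma)\le e^{15-5|\Gamma|}\,e^{-(\beta'-30)\ell}\prod_{\mathsf C\in\mathcal C}(e^{\Phi'}-1)e^{45d(\mathsf C)}.$$
The sum of the last product over nonempty $\mathcal C$ is at most $\exp(Ce^{-4\beta}|\Gamma|)-1$. There are at most $C3^n$ lines of length $n$. Every non-basic piece has $\ell\ge2$ or a decoration, so the left side sums to $O(e^{-2\beta})$ over non-basic pieces. The same estimate gives a bounded sum over end pieces.

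For $|\tau-\beta'|\le1$ and $|\vartheta|\le1$, it follows that
$$\sum_\Gamma e^{\tau X+\vartheta Y}q(\Gamma)=e^{\tau-\beta'}(1+2e^{-\beta'}\cosh\vartheta)+O(e^{-2\beta}),$$
and likewise for the first derivatives. For each $\vartheta$, a unique $\tau(\vartheta)$ makes this sum equal to one. The resulting mean of $Y$ is continuous in $\vartheta$, negative at $-1$ and positive at $1$. Choose $\vartheta$ where it vanishes. ∎

The *free walk* is a concatenation of independent pieces with law $\mathbf P$. For any concatenation, let $S(x)$ be the linear interpolation of its cuts. If all pieces have length at most $r$, then $S$ is $r$-Lipschitz and the line is within vertical distance $r$ of $S$. Everything below also applies to pieces read from right to left.

All our complete lines have endpoints at equal heights, so $\vartheta$ cancels. We *normalize* the weight of a line of horizontal displacement $n$ by multiplying it by $e^{\tau n}$.

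**Lemma 3.2 (Brownian approximation).** *The free walk can be coupled with a Brownian motion $B$ of variance $\mathbf EY^2/\mathbf EX$ so that, outside a negligible event, its first $L$ pieces have length at most $r$ and*
$$|S(x)-B(x)|\le Cr(1+x^{1/4})\qquad(0\le x\le L).$$

*Proof.* By [KMT76], the height after $n\le L$ steps is within $r$ of $B(n\mathbf EX)$, except with probability $e^{-cr}$. With the same error, the abscissa is within $\sqrt{nr}+r$ of $n\mathbf EX$, by Bernstein's inequality. Brownian increments over times at most $s\ge1$ are at most $\sqrt{sr}$, again with this error. Combine these three bounds with the exponential tail of $|\Gamma|$. ∎

**Lemma 3.3 (Tubes).** *There are an integer $s_0$ and a constant $C$, depending only on $\beta$, with the following property. Let $g,s$ be Lipschitz on $[x_1,x_2]$, where $x_2-x_1\ge s_0^2$, and suppose*
$$s\ge s_0=s(x_2),\qquad|g'|,|s'|\le1/s.$$
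*Take points $(x_i,y_i)\in\mathbb Z^2$ with $|y_1-g(x_1)|\le s(x_1)/2$ and $|y_2-g(x_2)|\le1$. With probability at least $\exp(-C-C\int s^{-2})$, the free walk from $(x_1,y_1)$ reaches a cut at $(x_2,y_2)$ without leaving $\{|y-g(x)|\le s(x)\}$.*

*Proof.* Suppose the walk has a cut in the middle half of the tube, at an abscissa $x\le x_2-s_0^2/10$. Run it to its first cut beyond $x+s(x)^2/100$. Over this stretch, $g$ and $s$ change by at most $s(x)/50$. By Donsker's theorem, if $s_0$ is large, then with probability at least $c$ the walk stays in the tube, uses only pieces shorter than $s(x)/100$, and ends in the middle half.

Note that $s(x)^2\le s_0^2+2(x_2-x)$. So after at most $C\int s^{-2}$ such steps, the remaining distance is between $s_0^2/20$ and $s_0^2/10$. A bounded sequence of basic pieces then reaches the target inside the tube. ∎

### 3.2 Removing a flat boundary

For a piece with an endpoint at height $y\ge0$, the contribution of the bottom side to the error in Lemma 2.1 is at most
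$$W(y,\Gamma)=\epsilon_\beta|\Gamma|\min\{1,e^{|\Gamma|-y}\}.$$

**Lemma 3.4 (Pathwise depinning).** *There is a killed Markov chain of pieces, started at any height $y_0\ge0$, with the following properties.*

1. *If $\Gamma_1,\dots,\Gamma_n$ have cuts at heights $y_0,\dots,y_n\ge0$, the chain begins with these pieces with probability at least $\frac23\prod_i\mathbf P(\Gamma_i)e^{W(y_{i-1},\Gamma_i)}$.*
2. *It can be coupled with the free walk so that, outside a negligible event, during its first $L$ steps and until it is killed, all pieces have length at most $r$ and at most $r$ steps differ.*

*Proof.* Let $f(y)=(3-e^{-y})\mathbf 1_{y\ge0}$, and define
$$K(y,\Gamma)=\mathbf P(\Gamma)e^{W(y,\Gamma)}f(y+Y)/f(y).$$
For integers $y\ge0$ we have $f(y+Y)\le3-e^{-y-Y}\mathbf 1_{Y\ge-1}$. Since $\mathbf EY=0$, Proposition 3.1 gives
$$\mathbf E[e^{-Y};Y\ge-1]\ge1+ce^{-\beta}-Ce^{-2\beta},\qquad\mathbf E[e^{W(y,\Gamma)}-1]\le Ce^{-4\beta}e^{-y},$$
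with absolute constants. Thus, for large $\beta$,
$$\sum_\Gamma K(y,\Gamma)\le1-ce^{-\beta}e^{-y}.$$
So $K$ defines a killed chain. Property (1) follows by telescoping, since $2\le f\le3$ on $[0,\infty)$.

Proposition 3.1 also gives $\sum_\Gamma|K(y,\Gamma)-\mathbf P(\Gamma)|\le Ce^{-y}$. Couple each step maximally, counting killing as a mismatch. Given a mismatch, the chain is killed with probability at least $c(\beta)>0$, whatever its height. The number of mismatches before killing therefore has an exponential tail. Finally, $K\le2e^{|\Gamma|}\mathbf P$, so long pieces are negligible. ∎

### 3.3 Removing a rough boundary

We use the classical duality between height models and rotators; compare [BFL82].

**Lemma 3.5.** *Let $D$ be a finite subset of the strip $|x|\le T$. Suppose that it contains both rows of the strip adjacent to $\{y=v\}$, where $v\in\mathbb Z$, and that $D^c$ is nearest-neighbour connected. For $\xi=\mathbf 1_{y>v}$,*
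$$Z^\xi_D/Z^0_D\le CTe^{-\tau(2T+1)}.$$

*Proof.* Let $R\supset D$ be a tall rectangle spanning the strip, and allow couplings $\beta_e$ depending on the edge. Gradients of height functions correspond to integer flows on dual edges. The boundary condition $\xi$ inserts a unit source $p$ and a unit sink $p'$. By Fourier transform, $Z^\xi_R/Z^0_R=\langle\cos(\sigma_p-\sigma_{p'})\rangle$ in a model of angles with edge weights
$$\sum_{n\in\mathbb Z}e^{-\beta_e|n|+in\nabla_e\sigma}\ \propto\ \exp\Big(\sum_{m\ge1}\frac2me^{-m\beta_e}\cos(m\nabla_e\sigma)\Big).$$
Ginibre's inequality [Gin70] says that this correlation increases with each nonnegative cosine coefficient. It therefore decreases with each $\beta_e$. Sending $\beta_e\to\infty$ on edges with no endpoint in $D$ gives $Z_D^\xi/Z_D^0\le Z_R^\xi/Z_R^0$.

Let the height of $R$ tend to infinity and apply Lemma 2.1. The $i$th of $n$ pieces is at distance at least $\min\{i-1,n-i\}$ from the sides. The normalized weight is therefore at most
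$$C\sum_{n\le2T+1}\prod_{i\le n}\mathbf E\exp\big(\epsilon_\beta|\Gamma|e^{-\min\{i-1,n-i\}}\big)\le CT.\qquad∎$$

## 4 The upper bound

### 4.1 Overview of the proof

Fix a small $\delta>0$. Put $\varrho=e^{(1-\delta)4\beta/3}$, $h_-=\lfloor\delta h\rfloor$ and $h_+=3H$. For $h_-<j\le h_+$, attach to level $j$ the interval $[-t_j,t_j]$, where
$$t_j=\lceil\varrho^{2j}\rceil\quad(j\le h),\qquad t_j=100^{j-h}t_h\quad(j>h).$$
For large $\beta$, all $t_j$ are at most $L^{3/4}$.

Below the bottom side, let $\xi(x,y)=h_-+\#\{j:|x|>t_j\}$. Elsewhere outside $\Lambda$, let $\xi=h_+$. The open line $\gamma_j$ then joins the points $(\pm(t_j+\frac12),0)$. The levels above $h$ serve only to make the floor irrelevant. In this section we omit the subscript $\Lambda$, and set
$$\mathcal N=\prod_je^{-\tau(2t_j+1)}.$$

Let $E$ be the increasing event that $\phi\ge h$ on a self-avoiding path of $r$ sites starting in $\{0\}\times[0,y_\star+1]$. It contains $\{\rho_h(x_0)\le y_\star\}$.

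**Proposition 4.1.** $Z^\xi(\phi\ge0)\ge e^{-CH^2}\mathcal NZ^0$.

**Proposition 4.2.** *With $n=h-\lceil(\theta+2\delta)h\rceil$,*
$$Z^\xi(E)\le\exp\big(-(\tfrac23-o(1))n^3\log\varrho\big)\,\mathcal NZ^0.$$

*Proof of the upper bound in Theorem 1.1.* Since $\xi\ge0$, monotonicity gives
$$\pi(E)\le\pi^\xi(E)\le Z^\xi(E)/Z^\xi(\phi\ge0).$$
Apply the two propositions and let $\delta\downarrow0$. ∎

### 4.2 Keeping every line on scale

*Proof of Proposition 4.1.* Let $s_j(x)=(s_0^2+t_j-|x|)^{1/2}$. Starting from a cut on $\{x=0\}$, apply Lemma 3.3 in both directions with $s=s_j$ and $g=2s_j$. Complete the line by undecorated end pieces from $(\pm t_j,2s_0)$ down to the bottom side. The resulting lines have total normalized free weight at least $e^{-CH}$.

The tubes of different levels are at distance at least $L^c$ from each other. Also, $\sum_xs_j(x)e^{-s_j(x)}\le C$. The error in Lemma 2.1 is therefore $O(H)$, and these families of lines have total weight at least $e^{-CH^2}\mathcal NZ^0$.

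Given such lines, at most $C\varrho^{3j}$ sites have $\bar\phi=j$, for each $j<h_+$. By (2.2), the conditional probability of a negative height is at most
$$C\sum_{j\ge h_-}e^{-4\delta\beta j}+4L^2e^{-12\beta H}=o(1).\qquad∎$$

### 4.3 Decoupling the lines by sorting

**Lemma 4.3 (Sorting).** *Let $F(\phi,\phi')\ge0$ depend only on the unordered pairs $\{\phi_z,\phi'_z\}$, $z\in D$. Its sum against the product of the SOS weights does not decrease when the boundary conditions $(\xi,\xi')$ are replaced by $(\xi\vee\xi',\xi\wedge\xi')$.*

*Proof.* Fix $M=\phi\vee\phi'$ and $m=\phi\wedge\phi'$. At each site, let a sign record which field takes the larger value. Ties give the same multiplicity on both sides of the inequality.

An edge $zz'$ has energy $|M_z-M_{z'}|+|m_z-m_{z'}|$ if its signs agree. Otherwise its energy is $|M_z-m_{z'}|+|m_z-M_{z'}|$, which is at least as large by convexity. The signs thus form a ferromagnetic Ising model. By the random-cluster expansion, its partition function is largest when all boundary signs agree. ∎

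Adjoin to $\phi$ fields $\psi_j$, $h_-<j<h_+$, with constant boundary conditions $j$. Sort $\xi$ against $h_+-1$, sort the resulting minimum against $h_+-2$, and so on. This produces fields $\eta_j$, $h_-<j\le h_+$, with boundary conditions
$$\xi_j=(\xi\wedge j)\vee(j-1).$$
Each $\eta_j$ has a single open line $\gamma_j$. For any event $F$ determined by the multisets of values at the sites, we obtain
$$\frac{Z^\xi}{Z^0}\,\mathbb P_{\phi,\psi}(F)\le\prod_j\frac{Z^{\xi_j}}{Z^0}\cdot\mathbb P_\eta(F).\tag{4.1}$$
On each side the fields are independent and have no floor. The same inequality holds in any domain, for any boundary condition with values in an integer interval.

To recover level lines from the multisets, we must control thermal noise. Consider either family $(\psi_i)$ or $(\eta_i)$. Call $z$ a *$j$-defect* if, for some $i$, the $i$th field differs at $z$ from its version without closed loops by at least $d_i=\max\{1,|i-j|\}$.

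**Lemma 4.4 (Defects are sparse).** *Conditionally on the open lines, the following holds outside a negligible event. For every $j$, every self-avoiding path of $r$ sites in $\Lambda$ contains at most $r/10$ $j$-defects.*

*Proof.* A *block* is a pair $(i,\omega)$, where $\omega$ is an outermost closed loop of field $i$ containing a defect caused by that field. Besides $\omega$, a block has at least $d_i-1$ equally oriented loops around one of its sites. Distinct blocks use distinct loops. By (2.1), (2.2) and independence, the probability that given distinct blocks all occur is at most the product of the numbers
$$C|\omega|^2e^{-\beta|\omega|-4\beta(d_i-1)}.$$
Summed over $i$ and over loops of length $\ell$ around a given site, these numbers total at most $e^{-\beta\ell/2}$.

Let $m=\lceil r/\ell^4\rceil$. If a path of $r$ sites from a given starting point meets $m$ blocks of length $\ell$, list one site from each in the order visited. The increments of this list have total length at most $r$. The number of such lists is at most
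$$e^m\Big(\sum_{v\in\mathbb Z^2}e^{-m\|v\|_\infty/r}\Big)^m\le(C\ell^8)^m.$$
So the event has probability at most $(C\ell^8e^{-\beta\ell/2})^m\le e^{-\ell m}$. Since $\ell m\ge\max\{\ell,r^{1/4}\}$, the sum over $\ell$, $j$ and starting points is negligible.

A loop of length $\ell$ encloses at most $\ell^2/16$ sites. Off the exceptional event, a path therefore contains at most $\sum_{\ell\ge4}r/(16\ell^2)<r/10$ defects. ∎

Let $\mathcal O$ be the set of families $(\gamma_j)$ such that:

- some site within distance $r$ of $\{0\}\times[0,y_\star+1]$, in the supremum norm, is above $\gamma_h$;
- for each $j$, no horizontal segment of $r$ sites in $\Lambda$ lies both above $\gamma_{j+1}$ and below $\gamma_j$.

Write $q_\Lambda(\gamma_j)=Z^{\xi_j}(\text{the open line is }\gamma_j)/Z^0$.

**Proposition 4.5 (Independent, almost ordered lines).**
$$\frac{Z^\xi(E)}{Z^0}\le2\sum_{(\gamma_j)}\prod_jq_\Lambda(\gamma_j)\,\big(\mathbf 1_{\mathcal O}+Ce^{-cH^4}\big).$$

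*Proof.* Let $N_j(z)$ be the number of fields with value at least $j$ at $z$, minus $h_+-j$. It depends only on the multiset at $z$. Away from the $j$-defects of the relevant family,
$$N_j(z)=\mathbf 1\{\phi_z\ge j\}\ \text{ for }(\phi,\psi),\qquad N_j(z)=\mathbf 1\{z\text{ is above }\gamma_j\}\ \text{ for }\eta.$$

Let $F$ require two things. First, some path as in the definition of $E$ has $N_h=1$ on at least $90\%$ of its sites. Second, for each $j$, every horizontal segment of $r$ sites has $N_j\ge N_{j+1}$ on at least $80\%$ of its sites.

If $\phi\in E$ and the conclusion of Lemma 4.4 holds for $\psi$, then $F$ occurs. Hence $\mathbb P_{\phi,\psi}(F)\ge\frac12\hat\pi^\xi(E)$. If $F$ occurs for $\eta$ and that conclusion holds for $\eta$, then $(\gamma_j)\in\mathcal O$. Now apply (4.1). ∎

### 4.4 The cost of ordering

*Proof of Proposition 4.2.* Normalize all weights in Proposition 4.5, which extracts the factor $\mathcal N$. Since $q_\Lambda(\gamma)\le e^{-(\beta-1)|\gamma|}$, lines longer than $L^{4/5}$ have negligible normalized weight. For shorter lines, the top and vertical sides of $\Lambda$ contribute at most $1$ to the error in Lemma 2.1. After decorating, each piece therefore has weight at most $\mathbf P(\Gamma)e^W$.

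Read the pieces from left to right. Proposition 3.1 and Lemma 3.4 show that each line has total normalized weight at most $e^{CH}$. They also show that lines with a piece or end piece longer than $r$ have negligible weight. We may thus discard these lines and the error term in Proposition 4.5.

For the remaining decorated lines, $\mathcal O$ implies
$$S_h(0)\le y_\star+r^3,\qquad S_{j+1}(x)\ge S_j(x)-r^3\quad(|x|\le t_j/2).$$
In particular, $0\le S_j(0)\le y_\star+r^4$ for $j\le h$.

For each line, fix its first cut with nonnegative abscissa and the numbers of pieces to the left and right of this cut. There are $e^{O(H^2)}$ choices in total. Sum over end pieces and drop the requirement that the lines reach their endpoints exactly. By Lemma 3.4(1), the remaining weight is at most $C^H$ times a probability for independent killed chains running outwards from these cuts.

Couple each chain with a free walk by Lemma 3.4(2), and shift that walk to start on $\{x=0\}$. The interpolated heights differ by at most $r^4$ on $|x|\le t_j/2$. Then apply Lemma 3.2. Outside a negligible event, we obtain on each side independent Brownian motions which satisfy, for $j\le h$,
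$$|B_j(0)|\le y_\star+r^5,\qquad\min\{B_j(x),\,B_{j+1}(x)-B_j(x)\}\ge-r^5(1+x^{1/4})\quad(0\le x\le t_j/2).$$

Keep only the $n$ levels in $(h-n,h]$, and put $u=\varrho^{h-n}/2$. Since $(1-\delta)(\theta+2\delta)>\theta$, we have $u\ge y_\star+r^5$ for large $L$. Lemma 2.3 applies on each of the two independent sides, which proves the proposition. ∎

## 5 The lower bound

### 5.1 Overview of the proof

Fix a small $\delta$ with $1/\delta\in\mathbb N$, and with $\delta<\theta/4$ if $\theta>0$. Set
$$a=\tfrac{4\beta h}3,\qquad\alpha_i=1+\delta-i\delta,\qquad y_i=e^{a\alpha_i},\qquad T_i=\lfloor y_i^2/h\rfloor .$$
If $\theta>0$, let $m$ be the first index with $\alpha_m<\theta$. If $\theta=0$, define $m$ by $\alpha_m=2\delta$.

Stage $i$, for $0\le i<m$, pushes level $h$ from height $y_i$ to $y_{i+1}$. It uses the level $h_i=\lfloor(\alpha_{i+1}-\delta)h\rfloor$ as a floor, placed at height $b_i=y_{i+1}/10$.

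If $\theta=0$, we add a final stage $m$ with $h_m=b_m=0$. For this stage we redefine $T_{m+1}=2w$ and $y_{m+1}=Mh$, where $M$ is a large constant. Let $m_*\in\{m,m+1\}$ be the number of stages.

For each stage put $k_i=h-h_i$, and define
$$R_i=[-T_i,T_i]\times[b_i,h^5y_i],\qquad v_{i,j}=\lfloor y_i(k_i+j)/k_i\rfloor\quad(1\le j\le k_i).$$
Its *gates* are the sites with $T_i-2w\le|x|\le T_i+1$ and $|y-v_{i,j}|<3$ for some $j$. There are $O(h^2)$ such sites.

With the convention $3y_{-1}=L^{3/4}$, let $\mathcal U_i$, for $0\le i\le m_*$, be the increasing event that:

- the rectangle $[-T_i-1,T_i+1]\times[0.9y_i,3y_{i-1}]$ has no path of diameter $w$ in $\{\phi<h\}$;
- if $i<m_*$, then $\phi\ge h$ on the gates of stage $i$.

Let $\mathcal B$ be the increasing event of Lemma 2.2, with $\varepsilon$ so small that $L^\varepsilon\le e^{a\delta/2}$. Put $A_i=\mathcal B\cap\mathcal U_0\cap\dots\cap\mathcal U_i$.

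**Proposition 5.1 (Inductive step).** *We have $\pi(A_{i+1})\ge p_i\pi(A_i)$, where*
$$p_i=\exp(-2a\delta k_i^2-Ch^2\log h)\quad(i<m),\qquad p_m=\exp(-C_\beta\delta h^3),$$
*and $C_\beta$ depends only on $\beta$.*

*Proof of the lower bound in Theorem 1.1.* Lemma 2.2 and FKG give $\pi(A_0)\ge e^{-Ch^2}$. We have $k_i\le(i+1)\delta h+1$ and $m\delta\le1-\theta+2\delta$. Hence
$$\log\pi(A_{m_*})\ge-\Big(\frac{8\beta}9(1-\theta)^3+C_\beta\delta+o(1)\Big)h^3 .$$

On $A_{m_*}$, the strip $[-w,w]\times[y_{m_*},L^{3/4}]$ has no horizontal crossing in $\{\phi<h\}$. Indeed, such a crossing would contain a path of diameter $w$ inside one of the overlapping rectangles above. By duality on the triangular lattice, the strip has a vertical crossing in $\{\phi\ge h\}$.

Require also $\phi\ge h$ on the bottom row of this strip and, if $\theta=0$, on the part of column $0$ below it. These are $O(h)$ sites. Adding $h$ to one height shows that $\pi(\phi_z\ge h)\ge e^{-4\beta h}$, so by FKG the additional cost is $e^{-Ch^2}$.

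The outer boundary of the resulting cluster of $\{\phi\ge h\}$ has diameter at least $\sqrt L$. It meets column $0$ at height at most $y_m+1\le y_\star$ if $\theta>0$, and at height $0$ if $\theta=0$. Let $\delta\downarrow0$. ∎

### 5.2 Proof of the inductive step

Fix a stage $i$. We omit its index, and write $y'=y_{i+1}$ and $T'=T_{i+1}$. At a site of height $\upsilon$, define $\xi=h_i+\#\{j:v_j<\upsilon\}$.

**Finding a domain.** Let $\bar R$ be $R$ together with its adjacent sites. Reveal $\phi$ outside $R$. Then reveal the clusters of $\{\phi<\xi\}$ in $\bar R$ that meet $\bar R\setminus R$, together with their adjacent sites. Let $D\subset R$ be the unrevealed set and $\mathcal F$ the revealed information. Then $\phi\ge\xi$ on the boundary of $D$, and $D^c$ is nearest-neighbour connected.

On $A_i$, all these clusters have diameter less than $w$. To see this, note that a path of diameter $w$ lies above $0.9y$ or below $y$. The first case is excluded by $\mathcal U_i$. In the second case $\xi=h_i$ on the path, which is excluded by $\mathcal B$, or by $\phi\ge0$ if $h_i=0$.

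The clusters also avoid the gates. Thus $D$ contains all sites of $R$ at distance more than $w+2$ from its boundary, and both rows of $R$ adjacent to each height $v_j$. Call such a domain *good*.

Given $\mathcal F$, the field on $D$ satisfies FKG and dominates $\hat\pi^\xi_D$. Both $A_i$ and $\mathcal U_{i+1}$ are increasing, so
$$\pi(A_i\cap\mathcal U_{i+1}\mid\mathcal F)\ge\pi(A_i\mid\mathcal F)\inf_{D\text{ good}}\hat\pi_D^\xi(\mathcal U_{i+1}).$$
It remains to bound this infimum below by $p_i$.

**The denominator.** Apply (4.1) in $D$, with $F$ the whole space, and then Lemma 3.5. This gives
$$Z^\xi_D/Z^0_D\le e^{Ch^2}e^{-k\tau(2T+1)}.\tag{5.1}$$

**The numerator for $i<m$.** We build each line from the centre outwards. Start line $j$ at a cut of height $\lfloor y'(k+j)/(4k)\rfloor$ on $\{x=0\}$. On each side, apply Lemma 2.4 with $n=h$ and transfer it to the free walks by Lemma 3.2. Since $\alpha_{i+1}\ge2\delta$, the approximation error is
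$$O(r\sqrt y)=o(y'/k).$$
The event that a walk rises above $h^4y$ is negligible, and we discard it.

From the first cut beyond $T/2$, apply Lemma 3.3 up to $T^*=T-2w$, with
$$g=v_j,\qquad s(x)=\min\Big\{\frac y{10k},\ (s_0^2+T^*-x)^{1/2}\Big\}.$$
Here $\int s^{-2}\le Ch$. Finish with a straight undecorated segment through the gate, at a further cost $e^{-Cw}$. The families of lines so constructed have total normalized free weight at least
$$(y'/y)^{2k^2}e^{-Ch^2\log h}.\tag{5.2}$$

These lines are at distance more than $w$ from each other. Apart from their final straight segments, they are at distance at least $w-3$ from $D^c$. The error in Lemma 2.1 is therefore $O(kw)=O(h^2)$. The top line lies below $0.8y'$ on $|x|\le T'+1$.

**The numerator for the final stage.** Now $k=h$ and $\log y=2a\delta$. Apply Lemma 3.3 on all of $[0,T^*]$, with
$$\chi(x)=\min\big\{y,\,((10s_0h)^2+4hx)^{1/2}\big\},\qquad g_j=\frac{v_j}y\chi,\qquad s=\min\Big\{\frac\chi{10h},\,(s_0^2+T^*-x)^{1/2}\Big\}.$$
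Its hypotheses hold because $\chi'\le2h/\chi$. Moreover, $\int s^{-2}\le C_\beta h\log y$. Finishing through the gates as before, we obtain total normalized free weight at least
$$e^{-C_\beta\delta h^3}.\tag{5.3}$$

Over abscissa $x$, each line has $O(\chi(|x|)/h)$ edges. They are at distance at least $c\chi(|x|)/h$ from the other lines and from the bottom side. Since
$$\sum_{0\le x\le T}\frac{\chi(x)}h\,e^{-c\chi(x)/h}\le Ch,$$
the error in Lemma 2.1 is again $O(h^2)$. For $M$ large, the top line lies below $0.8y'$ on $|x|\le T'+1$.

**Conclusion.** Condition on any of the constructed families. The rectangle and gates defining $\mathcal U_{i+1}$ lie above its top line. A path of diameter $w$ in $\{\phi<h\}$ there would be enclosed by a closed loop of length at least $w$. By (2.1), this has conditional probability $o(1)$.

Each gate site has $\phi\ge h$ with conditional probability at least $\frac12$, by (2.2). So FKG shows that $\mathcal U_{i+1}$ has conditional probability at least $e^{-Ch^2}$. Combining this with Lemma 2.1, (5.1), and either (5.2) or (5.3) proves Proposition 5.1. ∎

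## 6 The area-tilted line ensemble

We use three standard properties of $\mathbf X$ from [CIW19a, CG25], collected in [GW26, Sections 1–2]. Put $\varrho=\lambda^{1/3}$.

- **Gibbs property.** Given everything else, the top $k$ lines on an interval are ordered, area-tilted Brownian bridges above $X^{k+1}$.
- **Monotonicity.** Raising endpoints, floors or line-dependent ceilings, or weakening the tilts, raises the lines stochastically.
- **Control of lower lines.** Given the top $k$ lines, $X^{k+1}$ is dominated by a copy of $x\mapsto\varrho^{-k}X^1(\varrho^{2k}x)$. Also, for $S\ge2$, we have $\max_{|x|\le S}X^1\le C\log S$ with probability at least $\frac12$.

*Proof of Theorem 1.2.* Let $n=\lfloor\log(1/\varepsilon)/\log\varrho\rfloor$. The claim is that the logarithm of the probability is $-(\frac23+o(1))n^3\log\varrho$.

**Upper bound.** Let $t_j=2\varrho^{-2(j-1)}$. The top $n$ lines dominate the $n$-line ensemble on $[-t_1,t_1]$ with zero boundary values. Lower this ensemble further by giving line $j$ a ceiling $\eta$ outside $(-t_j,t_j)$, and let $\eta\downarrow0$.

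To identify the limit, condition on each line outside its own interval. The Brownian bridge for line $j$, conditioned to stay positive and above the frozen part of its floor, lies stochastically between an excursion and an excursion raised by $\eta$. The limit therefore consists of independent excursions $e_j$ on $[-t_j,t_j]$, weighted by their area tilts and conditioned to be ordered.

Consider the on-scale events
$$e_j\ge\sqrt{t_j}\ \text{ on }[-t_{j+1},t_{j+1}],\qquad e_j<\varrho\sqrt{t_j}\ \text{ everywhere}.$$
Their probability is positive and independent of $j$. Together they force the ordering and bound each tilt by a constant. So the normalizing constant is at least $e^{-Cn}$.

On $[-t_j/2,t_j/2]$, the law of $e_j$ has density at most $Ct_j^{-1/2}$ with respect to two-sided Brownian motion whose value at $0$ has Lebesgue measure. If the excursions are ordered and $e_1(0)\le\varepsilon$, all these values lie in $[0,u]$, where $u=\varrho^{-n}$. Apply Lemma 2.3 on both sides, with the indices reversed. This gives the upper bound.

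**Lower bound.** Let $m=\lceil\sqrt n\rceil$, $y_i=M\varrho^{-im}$ and $T_i=y_i^2/(2n)$. Set
$$A_i=\{X^1\le y_i\text{ on }[-T_i,T_i]\},$$
and choose the constant $M$ so that $\mathbb P(A_0)\ge\frac12$. We need at most $n/m+2$ stages to reach $y_i\le\varepsilon$. Fix such a stage and put $k=(i+2)m\le2n$.

Given the top $k$ lines, with probability at least $\frac12$ the next line is below $Cm\varrho^{-k}\le y_{i+1}/10$ throughout $[-T_i,T_i]$. On this event and $\{X^1(\pm T_i)\le y_i\}$, resample the top $k$ lines. Remove their tilts, raise the floor to $y_{i+1}/10$, and raise the endpoints to $y_i(k+j)/k$, $1\le j\le k$. The conditional probability of $A_{i+1}$ is at least the probability that independent bridges with these endpoints are ordered, stay above the floor, and satisfy $A_{i+1}$.

Decompose the bridges at time zero. Integrate over the starting windows in Lemma 2.4, and apply that lemma on both sides, with $2n$ in place of $n$. On the remaining intervals, keep each line within $y_i/(10k)$ of its endpoint. Each such stretch has density at least $T_i^{-1/2}e^{-Cn}$. We obtain
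$$\mathbb P(A_{i+1})\ge\varrho^{-m(2k^2+k)}e^{-Cn^2\log n}\,\mathbb P(A_i).$$
The product over all stages is at least $\exp(-\frac23n^3\log\varrho-Cn^{5/2}\log n)$, as required. ∎
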